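\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\catcode`\@=11
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\demo{\noindent{\bf Proof .-} }
\def\section{\@startsection {section}{1}{\z@}{-3.5ex plus -1ex
minus-.2ex}{2.3ex plus .2ex}{\normalsize\bf}}
\catcode`\@=12
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\G}{{\cal G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
{\Large\bf \textsc{The Stanley-Reisner ideals of shellable complexes as set-theoretic complete intersections}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1truecm
\noindent
{\bf Abstract} We prove that, over an infinite field of positive characteristic, the Stanley-Reisner ideal of every pure shellable complex is a set-theoretic complete intersection. More generally, over such a field the arithmetical rank equals the projective dimension for all shellable complexes, pure or not, and for all squarefree monomial ideals with linear quotients.

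\section*{Introduction and Preliminaries}
Elements $f_1,\dots,f_m$ of a commutative ring {\it generate} an ideal $I$ {\it up to radical} if $\sqrt{(f_1,\dots,f_m)}=\sqrt I$. They need not be homogeneous. The least possible $m$ is the {\it arithmetical rank} $\ara I$, and $I$ is a {\it set-theoretic complete intersection} if this number is its height.

Let $R=K[X]$, where $K$ is a field and $X=\{x_1,\dots,x_n\}$. For $F\subset X$ let $x_F$ be the product of the elements of $F$, and let $P_F$ be the ideal generated by $X\setminus F$. A {\it simplicial complex} $\Delta$ on $X$ is a family of subsets of $X$, its {\it faces}, which is closed under taking subsets; we do not require all singletons to be faces. The maximal faces are the {\it facets}, and $\Delta$ is {\it pure} if they have the same cardinality. The {\it Stanley-Reisner ideal} $I_\Delta=(x_F\mid F\notin\Delta)$ has as minimal primes the ideals $P_F$, where $F$ is a facet. We put $K[\Delta]=R/I_\Delta$. By a theorem of Lyubeznik \cite{Ly},
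\begin{equation}\label{lower}
\max\{n-|F| \mid F\mbox{ a facet of }\Delta\}\ \leq\ \pd K[\Delta]\ \leq\ \ara I_\Delta .
\end{equation}
The complex $\Delta$ is {\it shellable} (see \cite{BW}) if its facets can be ordered as $F_1,\dots,F_s$ so that, for every $j\geq2$, the subsets of $F_j$ contained in no earlier facet are exactly those containing a certain set $\rho_j$. A monomial ideal has {\it linear quotients} if its minimal generators can be ordered as $u_1,\dots,u_s$ so that every ideal $(u_1,\dots,u_{j-1}):u_j$ is generated by variables. For squarefree ideals the two notions are Alexander dual to each other.

The basic problem is to decide when the second inequality in (\ref{lower}) is an equality. In particular, one asks which Cohen-Macaulay complexes give set-theoretic complete intersections. Not all of them do: Yan \cite{Y} showed that the six-vertex projective plane is a counterexample when char\,$K\neq2$. For complexes that are Cohen-Macaulay over every field, of which the pure shellable ones are the standard examples, the question is raised in \cite{B}. Equality is known for ideals with a 2-linear resolution (Morales \cite{Mo}, Barile and Terai \cite{BT1}) and for Cohen-Macaulay ideals of height two (Kimura \cite{K}). It is preserved when a cone is attached along a face (\cite{BT1}, Theorem 2). In \cite{BT2} Barile and Terai prove it for polygons in positive characteristic, by a recursive construction based on resultants.

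{\it From now on $K$ is an infinite field of characteristic $p>0$.} In Theorem \ref{main} we prove equality for all shellable complexes and for all squarefree monomial ideals with linear quotients, without restriction on the dimension or on the height. The proof is recursive: we add one facet, or one generator, at a time, without increasing the number of equations. The difficulty is that nothing is known about the shape of the equations produced by the earlier steps. We overcome it by showing that, over perfect rings, any system of $m\geq3$ equations for a coordinate subspace of codimension less than $m$ can be transformed into the obvious one (Propositions \ref{poly} and \ref{laurent}). From this we derive the inequality
$$\ara({\mathfrak a}+\tau{\mathfrak b})\leq\max(\ara{\mathfrak a}+1,\ara{\mathfrak b})$$
for any element $\tau$ and any ideals ${\mathfrak a}\subset{\mathfrak b}$ of a Noetherian $K$-algebra (Theorem \ref{link}). The last section contains applications to skeleta, bistellar flips and $d$-collapsible complexes.

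Several of our tools come from the solution of Serre's problem, for which we refer to \cite{La}. We adapt Suslin's substitution argument for unimodular rows, Quillen's patching lemma \cite{Q}, and the passage to Laurent polynomials in the manner of Swan \cite{Sw}. The new point is that $p$-power roots make the poles in these arguments arbitrarily small, so that they apply to rows that are not unimodular. The use of the Frobenius map to reduce the number of equations is classical, see \cite{CN}, and the use of (S2) below for this purpose is due to Boraty\'nski \cite{Bo}. We will need the following results.
\begin{list}{}{}
\item{(S1)} If $A$ is a polynomial ring over a field, with some of the variables inverted, and $m\geq3$, then the group $E_m(A)$ of elementary matrices acts transitively on the unimodular vectors of $A^m$ (Suslin \cite{S2}, Section 7).
\item{(S2)} If $(y_1,\dots,y_r)$ is unimodular over a commutative ring, then the vector $(y_1^{(r-1)!},y_2,\dots,y_r)$ is the first column of an invertible matrix (Suslin \cite{S1}).
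\item{(K)} If $I$ is a squarefree monomial ideal and $\pd R/I\leq2$, then $\ara I=\pd R/I$. Indeed, either $I$ is principal, or it is the product of a monomial and a Cohen-Macaulay squarefree monomial ideal of height two, to which \cite{K}, Theorem 4.1 applies.
\end{list}

\section{Moves over perfect rings}
All rings have characteristic $p$, and $q$ always denotes a power of $p$. A ring is {\it perfect} if its Frobenius map is bijective. Every ring $A$ has a perfect closure $A^\infty$. It has the same spectrum as $A$, and each of its elements has a $q$-th power coming from $A$. Hence arithmetical ranks can be computed in $A^\infty$. If $A$ is perfect, we write $A\la x\ra$ for the perfect closure $\bigcup_qA[x^{1/q}]$ of $A[x]$, and similarly for several variables. We write $A_a$ for $A[1/a]$.

Let $A$ be perfect, and let $e_1,\dots,e_m$ be the standard basis of $A^m$. For $f=(f_1,\dots,f_m)\in A^m$ let $\sqrt f$ be the radical of the ideal generated by the entries. If $h^q=\sum c_if_i$, then $h=\sum c_i^{1/q}f_i^{1/q}$. Therefore
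\begin{equation}\label{rad}
\sqrt f=(f_i^{1/q}\mid 1\leq i\leq m,\ q=1,p,p^2,\dots).
\end{equation}
A {\it move} consists in adding to one entry of $f$ an element of the radical of the ideal generated by the other entries. Moves are reversible and do not change $\sqrt f$. We write $f\sim f'$ if $f$ and $f'$ are joined by a chain of moves. We record four properties.
\begin{list}{}{}
\item{(I)} If $E\in E_m(A)$, then $Ef\sim f$. This applies to all matrices of determinant one with entries in a subfield of $A$.
\item{(II)} If $\mathfrak a$ is a radical ideal, every move on the image of $f$ in $(A/{\mathfrak a})^m$ lifts to a move on $f$. This follows from (\ref{rad}).
\item{(III)} A chain of moves remains a chain of moves if the $i$-th entry of all its vectors is replaced by its $p$-th power, or by its $p$-th root.
\item{(IV)} If $f$ has a zero entry, moves allow us to permute the entries, and to replace an entry $a$ by any $a'$ such that $\sqrt{(a)}=\sqrt{(a')}$. This follows from $(a,0)\sim(a,a')\sim(0,a')$.
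\end{list}

\begin{lemma}\label{principal}
Let $A$ be a perfect domain, $0\neq t\in A$, and $m\geq2$. Suppose that the entries of $f\in A^m$ lie in $\sqrt{(t)}$, and that $Ef=e_1$ for some $E\in E_m(A_t)$. Then $f\sim te_1$ over $A$.
\end{lemma}
\demo Let ${\mathfrak t}=\sqrt{(t)}\subset A$. If two vectors with entries in $\mathfrak t$ differ by a move over $A_t$, then they differ by a move over $A$. In fact, the element that is added belongs to every prime of $A$ containing the other entries, whether or not this prime contains $t$.

Consider a vector with entries in $\mathfrak t$; we display only two of them, $u$ and $v$. Let $a=t^\varepsilon$, with $0<\varepsilon\in{\mathbb Z}[1/p]$, and suppose that $v/a\in\mathfrak t$. The steps
\begin{align*}
(u,v)&\to(u,\ v-au)\to(au+v/a-v,\ v-au)\\
&\to(au+v/a-v,\ v/a)\to(au,\ v/a)
\end{align*}
are elementary transformations over $A_t$, and all entries stay in $\mathfrak t$. Thus, over $A$,
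\begin{equation}\label{white}
(u,v)\sim(au,v/a).
\end{equation}
Applying (\ref{white}) to $(u,v^p)$ and $a^p$, and then using (III), we get $(u,v)\sim(a^pu,v/a)$. On the other hand, (\ref{white}) gives $(a^{p-1}u,v)\sim(a^pu,v/a)$. Hence
\begin{equation}\label{scale}
(u,v)\sim(a^{p-1}u,v).
\end{equation}
By (\ref{rad}), all entries of $f$ are divisible by $t^\delta$ for some $\delta>0$. With $a=t^{\delta/p}$ we can apply (\ref{scale}) repeatedly to each entry. So $f\sim t^Mf$ for arbitrarily large exponents $M$. Write $E=E_l\cdots E_1$ as a product of elementary transformations. For large $M$, all vectors $t^ME_j\cdots E_1f$ have their entries in $\mathfrak t$. By the first paragraph $t^Mf\sim t^Me_1$, and we conclude by (IV).
\par\medskip\noindent
In order to patch, we need a group. Let $\G(A)$ be the group of all $m$-tuples of elements of $A\la w_1,\dots,w_m\ra$ without constant term that are invertible under composition. It contains $GL_m(A)$ and is functorial in $A$. It acts on $A^m$ by evaluation, and $\sqrt{\theta f}=\sqrt f$ for all $\theta\in\G(A)$. Let $\G^0(A)$ be the subgroup of the elements $\theta(1)$, where $\theta(\lambda)\in\G(A\la\lambda\ra)$ and $\theta(0)$ is the identity. By (\ref{rad}), every move is obtained by setting $\lambda=1$ in a substitution $w_i\mapsto w_i+\lambda\sum_{j\neq i}c_jw_j^{1/q}$. Hence $f\sim f'$ implies $f'\in\G^0(A)f$.

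\begin{lemma}\label{patch}
Let $A$ be a perfect domain and let $a,b\in A$ be nonzero.
\begin{list}{}{}
\item{\rm(a)} If $\theta(\lambda)\in\G(A_a\la\lambda\ra)$, then $\theta(\lambda+a^N\mu)\theta(\lambda)^{-1}\in\G(A\la\lambda,\mu\ra)$ for all large $N$.
\item{\rm(b)} If $(a,b)=A$, then $\G^0(A_{ab})=\G^0(A_a)\,\G^0(A_b)$.
\item{\rm(c)} Let $f\in A^m$, and suppose that $f=\theta v$, where $\theta\in\G(A_a)$, $v\in A_a^m$ and $v_i=0$. Then, for all large $N$, the vector $f'=\theta(v+a^Ne_i)$ belongs to $A^m$, and $\sqrt{f'}=\sqrt{(f,a)}$.
\end{list}
\end{lemma}
\demo (a) The element $\theta(\lambda+\mu)\theta(\lambda)^{-1}$ and its inverse differ from the identity by finitely many terms, each divisible by a positive power of $\mu$. Replacing $\mu$ by $a^N\mu$ clears their denominators.

(b) Let $\theta(\lambda)\in\G(A_{ab}\la\lambda\ra)$ be the identity at $\lambda=0$. Choose $N$ large and write $1=a^Nu+b^Nv$. Then
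$$\theta(\lambda)=\big[\theta(a^Nu\lambda+b^Nv\lambda)\,\theta(a^Nu\lambda)^{-1}\big]\cdot\big[\theta(a^Nu\lambda)\,\theta(0)^{-1}\big].$$
By (a), the first factor is defined over $A_a\la\lambda\ra$ and the second over $A_b\la\lambda\ra$. Both are the identity at $\lambda=0$.

(c) The entries of $\theta(v+we_i)-f$ are elements of $A_a\la w\ra$ without constant term. So $f'-f\in aA^m$ for large $N$. Over $A_a$ the vector $f'$ is unimodular, because $v+a^Ne_i$ is. Hence $a\in\sqrt{f'}$, and $\sqrt{f'}=\sqrt{(f',a)}=\sqrt{(f,a)}$.

\section{The equations of a coordinate subspace}
In this section $L$ is an infinite perfect field of characteristic $p$. For $m>k\geq0$ we set ${\bf z}=(z_1,\dots,z_k,0,\dots,0)$, a vector of length $m$.

\begin{proposition}\label{poly}
Let $A=L\la x_1,\dots,x_s,z_1,\dots,z_k\ra$, and let $m>k$. If $s>0$, assume that $m\geq3$. Then every $f\in A^m$ such that $\sqrt f=\sqrt{\bf z}$ satisfies $f\sim{\bf z}$.
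\end{proposition}
\demo We use induction on $k$ and, for fixed $k$, on $s$. For $k=0$ we have $f=0$. So let $k\geq1$. By (III) and (IV), we may at any time raise all entries of $f$ to the same $q$-th power. Thus we can arrange that they belong to the ordinary polynomial ring $Q=L[x_1,\dots,x_s,z_1,\dots,z_k]$.
\par\smallskip\noindent
\underline{The case $s=0$}. If $k=1$, the Euclidean algorithm and (IV) give the claim. Let $k\geq2$. The origin is the only zero of $f$, and $L$ is infinite. So we can choose $L$-linear combinations of the entries, one after the other, each of which lowers the dimension of the common zero set as long as this is positive. Since $m-1\geq k$, by (I) we may assume that the zero set $Y$ of $f_1,\dots,f_{m-1}$ is finite. We give it the reduced structure.

By (I), a linear change of the variables does not affect the class of $\bf z$. So we may assume that $z_1$ separates the geometric points of $Y$. As $L$ is perfect, there is $h\in L[z_1]$ such that $f_m$ coincides with $\zeta=z_k+h$ on $Y$, and $h(0)=0$ because $Y$ contains the origin. One move replaces $f_m$ by $\zeta$. Now $A/\sqrt{(\zeta)}=L\la z_1,\dots,z_{k-1}\ra$, and in this ring $(f_1,\dots,f_{m-1})$ has the same radical as $(z_1,\dots,z_{k-1})$. We apply induction, lift the moves by (II), and remove the error terms, which lie in $\sqrt{(\zeta)}$. We obtain
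$$f\sim(z_1,\dots,z_{k-1},0,\dots,0,\zeta)\sim(z_1,\dots,z_{k-1},0,\dots,0,z_k)\sim{\bf z}.$$
\par\smallskip\noindent
\underline{The case $s>0$}. Put $z=z_k$ and $x=x_s$, and write $Q=Q'[x]$, where $Q'$ is the polynomial ring in the remaining variables. By induction on $k$ and (II), we may assume that $f\equiv(z_1,\dots,z_{k-1},0,\dots,0)$ modulo $\sqrt{(z)}$. After taking $q$-th powers we have $f\in Q^m$ and
\begin{equation}\label{normal}
\mbox{the entries of $f$ are congruent modulo $zQ$ to elements of }L[z_1,\dots,z_{k-1}].
\end{equation}
Moreover $f$ is unimodular over $Q_z$. We will show, in three steps, that $f$ can be made independent of $x$.
\par\smallskip\noindent
{\it Step 1. We may assume that $f$ has degree $D\geq1$ in $x$, and that the coefficient of $x^D$ is a power of $z$ times $e_3$.}

Since $f$ has no zeros on $\Spec Q_z$, by (I) we may assume that the zero set $Y$ of $f_1,f_2$ in $\Spec Q_z$ has codimension at least two. Identify $\Spec Q_z$ with ${\mathbb A}^N\times{\mathbb G}_m$, where $N=s+k-1$ and the coordinates on ${\mathbb A}^N$ are $x_1,\dots,x_s$, $z_1/z,\dots,z_{k-1}/z$. Then $\dim Y\leq N-1$. So the part at infinity of the closure of $Y$ in ${\mathbb P}^N\times{\mathbb G}_m$ has dimension at most $N-2$. Its image in the hyperplane at infinity of ${\mathbb P}^N$ therefore misses an $L$-rational point whose $x$-coordinate is nonzero. A change of variables of the form
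$$x_i\mapsto x_i-a_ix\quad(i<s),\qquad z_i\mapsto z_i-a_i'zx\quad(i<k)\qquad(a_i,a_i'\in L)$$
turns this point into the point at infinity of the $x$-axis. It preserves (\ref{normal}) and the class of $\bf z$. Projecting from this point, we see that $Y$ is finite over $\Spec Q'_z$. Hence $(f_1,f_2)Q$ contains a polynomial $h$ whose leading coefficient in $x$ is a power of $z$. We add $zx^jh$ to $f_3$, with $j$ large. This move preserves (\ref{normal}) and gives $f$ the required form.
\par\smallskip\noindent
{\it Step 2. A partition of unity with small poles.}

Let $\mathfrak m$ be a maximal ideal of $Q'_z$. Choose a linear form $\ell$ over $L$ with $\ell(e_3)\neq0$. Then $\ell(f)$ has degree $D$ in $x$, and its leading coefficient is a unit of $Q'_z$. The vector $f$ modulo $\mathfrak m$ has no zeros. So there is a linear form $\ell'$ over $L$, necessarily independent of $\ell$, such that $\ell(f)$ and $\ell'(f)$ have no common root modulo $\mathfrak m$. Their resultant with respect to $x$ belongs to $Q'\cap(\ell(f),\ell'(f))Q$, but not to $\mathfrak m$. Letting $\mathfrak m$ vary, we find an integer $M\geq1$ and pairs of independent linear forms $\ell_i,\ell_i'$ such that
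$$z^M=r_1+\dots+r_l,\qquad r_i\in Q'\cap(\ell_i(f),\ell'_i(f))Q.$$
Fix $q$ so large that $\delta=M/q$ satisfies $\gamma=1-2D\delta>0$. Then
\begin{equation}\label{unity}
1=z^{-\delta}r_1^{1/q}+\dots+z^{-\delta}r_l^{1/q}.
\end{equation}
For $b\in z^{-2\delta}A$, let $f(b)$ be the result of substituting $b$ for $x$ in $f$. By (\ref{normal}), the coefficients of $x,x^2,\dots,x^D$ in $f$ are divisible by $z$. Hence $f(b)\in A^m$ and, for all $b,c\in z^{-2\delta}A$,
\begin{equation}\label{diff}
f(b)-f(c)\in z^{\gamma}\cdot z^{2\delta}(b-c)A^m .
\end{equation}
{\it Step 3. Let $b\in z^{-\delta}A$, let $r$ be one of the $r_i$, and put $b'=b-z^{-\delta}r^{1/q}x$. Then $f(b)\sim f(b')$ over $A$.}

By (I) we may assume that $r\in(f_1,f_2)Q$. Since $r$ does not involve $x$, for every $c\in z^{-2\delta}A$ we have $r\in(f_1(c),f_2(c))A_z$. It follows that, in $A$,
\begin{equation}\label{res}
zr\in\sqrt{(f_1(c),f_2(c))}\qquad\mbox{for all }c\in z^{-2\delta}A.
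\end{equation}
Set $h=z^\delta r^{1/q}$ and $\alpha=-z^{-2\delta}x$. Then $h\in\sqrt{(zr)}$ and $b'=b+\alpha h$. By (\ref{diff}), the entries of $f(b)-f(b')$ are multiples of $h$. So, by (\ref{res}), we can replace $f_i(b)$ by $f_i(b')$ for all $i\geq3$. Now put $\varphi=f_3(b')$ and $c=b+\alpha(\varphi+h)$, so that $c\in z^{-2\delta}A$. Displaying only the first three entries, we have
\begin{align*}
(f_1(b),f_2(b),\varphi)&\sim(f_1(b),f_2(b),\varphi+h)\sim(f_1(c),f_2(c),\varphi+h)\\
&\sim(f_1(c),f_2(c),\varphi)\sim(f_1(b'),f_2(b'),\varphi).
\end{align*}
The first and the third equivalence follow from (\ref{res}). The second and the fourth follow from (\ref{diff}), because $z^{2\delta}(c-b)=-x(\varphi+h)$ and $z^{2\delta}(c-b')=-x\varphi$. This proves Step 3.
\par\smallskip
We now start from $b=x$ and apply Step 3 to $r_1,\dots,r_l$ in turn. By (\ref{unity}) we end at $b=0$. Thus $f\sim f(0)$. The vector $f(0)$ does not involve $x$, and it has the same radical as $\bf z$ in the perfect closure of $Q'$. Induction on $s$ completes the proof.

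\begin{proposition}\label{laurent}
Let $A=L\la T_1^{\pm1},\dots,T_\nu^{\pm1},x_1,\dots,x_s,z_1,\dots,z_k\ra$, where $m\geq3$ and $m>k$. Then every $f\in A^m$ such that $\sqrt f=\sqrt{\bf z}$ belongs to $\G^0(A){\bf z}$.
\end{proposition}
\demo We use induction on $\nu$, for all $L$ and $s$ at once. The case $\nu=0$ follows from Proposition \ref{poly}. Let $\nu>0$ and $T=T_\nu$. Inverting all nonzero elements of $L[T]$ gives a ring of the same type over the field $L(T)^\infty$, with $\nu-1$ inverted variables. By induction, there are $h\in L[T]$ with $h(0)\neq0$ and $\theta\in\G^0(A_h)$ such that $\theta f={\bf z}$.

Let $C\subset A$ be the ring obtained by not inverting $T$. Then $A=C_T$ and $(T,h)=C$. By Lemma \ref{patch}(b), $\theta=\theta_1\theta_2$ with $\theta_1\in\G^0(C_h)$ and $\theta_2\in\G^0(A)$. The vector $f'=\theta_2f=\theta_1^{-1}{\bf z}$ has its entries in $C_T\cap C_h=C$. It has the same radical as $\bf z$ over $C_T$ and over $C_h$, hence over $C$. By induction $f'\in\G^0(C){\bf z}$, and the claim follows.

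\section{The recursive construction}
We first prove the inequality announced in the introduction. For $r=2$, if $g_1=c_1y_1+c_2y_2$, the two elements $\tau y_1-c_2g_1$ and $\tau y_2+c_1g_1$ will do; this is the construction in \cite{K}, Proposition 3.2.

\begin{theorem}\label{link}
Let $\tau,y_1,\dots,y_r$ be elements of a commutative $K$-algebra, and let $g_1,\dots,g_{r-1}\in\sqrt{(y_1,\dots,y_r)}$. Then the ideal
$$(g_1,\dots,g_{r-1},\tau y_1,\dots,\tau y_r)$$
is generated by $r$ elements up to radical.
\end{theorem}
\demo After replacing the $g_i$ by powers, we can write $g_i=\sum_lc_{il}y_l$. Equality of radicals is preserved by ring homomorphisms. So it suffices to treat the case where $\tau$ and the entries of $y=(y_1,\dots,y_r)$ and $c_i=(c_{i1},\dots,c_{ir})$ are indeterminates over $L=K^\infty$, and we may work in the perfect closure.

Let $b=(b_1,\dots,b_r)$ be further indeterminates, and let $B$ be the perfect closure of the domain $L[y,b]/(\sum_lb_ly_l-1)$. For $0\leq j\leq r-1$ put
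$$S_j=L\la y,\tau,c_1,\dots,c_j\ra\ \subset\ B_j=B\la\tau,c_1,\dots,c_j\ra.$$
Let $\pi$ be the $B\la\tau\ra$-algebra endomorphism of $B_{r-1}$ given by $c_i\mapsto g_ib$. It maps each $B_j$ into itself, it fixes every $g_i$, and $\pi^2=\pi$. By (S2) there is $\Psi\in GL_r(B)$ with first column $y^*=(y_1^{(r-1)!},y_2,\dots,y_r)$.

We construct, by induction on $j$, vectors $\Phi_j\in S_j^r$ and positive integers $N_j$ such that
\begin{align}
\sqrt{\Phi_j}&=\sqrt{(\tau y_1,\dots,\tau y_r,g_1,\dots,g_j)},\label{one}\\
\pi(\Phi_j)&=\Psi v_j,\quad\mbox{where }v_j=(\tau,g_1^{N_1},\dots,g_j^{N_j},0,\dots,0).\label{two}
\end{align}
The theorem is (\ref{one}) for $j=r-1$. We start with $\Phi_0=\tau y^*$. Suppose that $\Phi_j$ has been constructed, where $j\leq r-2$. We claim that there is $\theta\in\G(B_j)$ such that
\begin{equation}\label{theta}
\Phi_j=\theta\Psi v_j\qquad\mbox{and}\qquad\pi(\theta)\mbox{ is the identity}.
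\end{equation}
For $j=0$ we take the identity. Let $j\geq1$, so that $r\geq3$. Let $\Phi(\lambda)\in B_j\la\lambda\ra^r$ be obtained from $\Phi_j$ by the substitution
$$c_i\mapsto g_ib+\lambda(c_i-g_ib)\qquad(1\leq i\leq j).$$
Then $\Phi(0)=\pi(\Phi_j)$ and $\Phi(1)=\Phi_j$. The substitution fixes every $g_i$, and $y$ is unimodular over $B$. So (\ref{one}) shows that $\sqrt{\Phi(\lambda)}=\sqrt{(\tau,g_1,\dots,g_j)}$.

Fix $l$ and invert $y_l$. We can then eliminate $b_l$, and use $g_i$ as a variable in place of $c_{il}$. Hence $(B_j)_{y_l}\la\lambda\ra$ is a ring as in Proposition \ref{laurent}, with $(\tau,g_1,\dots,g_j)$ in the role of $(z_1,\dots,z_k)$, and $k=j+1<r$. Therefore
$$\Phi(\lambda)=\theta_l(\lambda)(\tau,g_1,\dots,g_j,0,\dots,0)\qquad\mbox{for some }\theta_l(\lambda)\in\G((B_j)_{y_l}\la\lambda\ra).$$
By Lemma \ref{patch}(a), for large $N$ the element $\theta_l(\lambda+y_l^N\mu)\theta_l(\lambda)^{-1}$ is defined over $B_j\la\lambda,\mu\ra$. It takes $\Phi(\lambda)$ to $\Phi(\lambda+y_l^N\mu)$. Write $1=\sum_ly_l^N\mu_l$ with $\mu_l\in B$, and let $\lambda$ run through the partial sums. Composing the resulting elements, we find $\theta'\in\G(B_j)$ such that $\theta'\pi(\Phi_j)=\Phi_j$. Applying $\pi$ shows that $\pi(\theta')$ fixes $\pi(\Phi_j)$. In view of (\ref{two}), the element $\theta=\theta'\pi(\theta')^{-1}$ satisfies (\ref{theta}).

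Now put $g=g_{j+1}$, and let $\sigma:B_j\to(S_{j+1})_g$ be the $S_j$-algebra homomorphism given by $b\mapsto c_{j+1}/g$. By (\ref{theta}) we have $\Phi_j=\sigma(\theta\Psi)v_j$, and the entry of index $j+2$ of $v_j$ is zero. Choose $N_{j+1}$ large and set
$$\Phi_{j+1}=\sigma(\theta\Psi)\big(v_j+g^{N_{j+1}}e_{j+2}\big)=\sigma(\theta\Psi)v_{j+1}.$$
By Lemma \ref{patch}(c), this vector belongs to $S_{j+1}^r$ and satisfies (\ref{one}). The map $\pi$ extends to $(B_{j+1})_g$ and sends $c_{j+1}/g$ to $b$, so that $\pi\sigma=\pi$ on $B_j$. Hence $\pi(\Phi_{j+1})=\pi(\theta)\Psi v_{j+1}=\Psi v_{j+1}$, which is (\ref{two}). This completes the proof.
\par\medskip\noindent
We return to $R=K[X]$. The next result provides the two recursive steps: the first adds a face, the second adds a generator.

\begin{proposition}\label{steps}
Let $I$ be a proper squarefree monomial ideal of $R$.
\begin{list}{}{}
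\item{\rm(a)} Suppose that $I+P_F=P_F+(x_\rho)$, where $\emptyset\neq\rho\subset F\subset X$. Then
$$\ara(I\cap P_F)\leq\max(\ara I,\ n-|F|).$$
\item{\rm(b)} Let $u\neq1$ be a squarefree monomial such that $I:u$ is generated by $k\geq0$ variables. Then
$$\ara(I+(u))\leq\max(\ara I,\ k+1).$$
\end{list}
\end{proposition}
\demo In each case let $m$ be the right-hand side, so that $\pd R/I\leq m$ by (\ref{lower}). The exact sequences
\begin{gather*}
0\to R/(I\cap P_F)\to R/I\oplus R/P_F\to R/(P_F+(x_\rho))\to0,\\
0\to R/(I:u)\to R/I\to R/(I+(u))\to0
\end{gather*}
show that the quotient by the new ideal also has projective dimension at most $m$. If $m\leq2$ we conclude by (K). So let $m\geq3$. Put $L=K^\infty$ and $A=R^\infty=L\la X\ra$, and choose $f\in A^m$ such that $\sqrt f=\sqrt{IA}$.

(a) The image $\bar f$ of $f$ in $A/\sqrt{P_FA}=L\la F\ra$ has radical $\sqrt{(x_\rho)}$. It becomes unimodular when $x_\rho$ is inverted. The ring $L\la F\ra_{x_\rho}$ is an increasing union of rings to which (S1) applies. So Lemma \ref{principal} gives $\bar f\sim x_\rho e_1$. By (II) we may thus assume that
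$$f=(\tau,g_1,\dots,g_{m-1}),\qquad\mbox{where }g_1,\dots,g_{m-1}\in\sqrt{P_FA}.$$
Let $y_1,\dots,y_m$ be the variables generating $P_F$, followed by zeros if necessary. A prime of $A$ contains $g_1,\dots,g_{m-1},\tau y_1,\dots,\tau y_m$ if and only if it contains $I$ or $P_F$. These elements therefore generate $(I\cap P_F)A$ up to radical, and Theorem \ref{link} applies.

(b) Let $I:u=(z_1,\dots,z_k)$. These variables do not divide $u$, since $I$ is squarefree. Over $A_u$ we have $\sqrt f=\sqrt{\bf z}$, and $k<m$. By Proposition \ref{laurent}, $f=\theta{\bf z}$ for some $\theta\in\G(A_u)$. The last entry of $\bf z$ is zero, so Lemma \ref{patch}(c) gives $f'\in A^m$ such that $\sqrt{f'}=\sqrt{(f,u)}$. This completes the proof.

\begin{theorem}\label{main}
Let $K$ be an infinite field of positive characteristic.
\begin{list}{}{}
\item{\rm(a)} If $\Delta$ is shellable, then
$$\ara I_\Delta=\pd K[\Delta]=\max\{n-|F|\mid F\mbox{ a facet of }\Delta\}.$$
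In particular, if $\Delta$ is pure and shellable, then $I_\Delta$ is a set-theoretic complete intersection.
\item{\rm(b)} If $I$ is a proper squarefree monomial ideal with linear quotients, then $\ara I=\pd R/I$.
\end{list}
\end{theorem}
\demo (a) Let $F_1,\dots,F_s$ be a shelling, and put $I_j=P_{F_1}\cap\dots\cap P_{F_j}$. The shelling condition says that $I_{j-1}+P_{F_j}=P_{F_j}+(x_{\rho_j})$ for all $j\geq2$. By Proposition \ref{steps}(a) and induction, $\ara I_\Delta\leq\max_j(n-|F_j|)$. The claim follows from (\ref{lower}).

(b) Let $(u_1,\dots,u_{j-1}):u_j$ be generated by $k_j$ variables. By Proposition \ref{steps}(b) and induction, $\ara I\leq1+\max_jk_j$. The right-hand side equals $\pd R/I$ by \cite{HT} and \cite{SV}. Again we conclude by (\ref{lower}).

\section{Some consequences}
We keep the assumption that $K$ is infinite of positive characteristic. For such fields, Theorem \ref{link} contains the inequality for cones in \cite{BT1}, Theorem 1, where $\mathfrak b$ is generated by variables. It also answers Problem 2.1 of \cite{K} affirmatively: the ideal considered there is $(m_0)+x_0I$ with $m_0\in I$, and it has the same projective dimension as $I$ by \cite{K}, Lemma 2.2.

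In Theorem \ref{main}(a) it is enough that one skeleton be shellable.

\begin{corollary}
Let $d={\rm depth}\,K[\Delta]$. If the faces of $\Delta$ with at most $d$ vertices form a shellable complex, then $\ara I_\Delta=\pd K[\Delta]=n-d$.
\end{corollary}
\demo The Auslander-Buchsbaum formula gives $\pd K[\Delta]=n-d$. By (\ref{lower}), all facets of $\Delta$ have at least $d$ vertices. So the given skeleton is pure, and its ideal has arithmetical rank $n-d$. We add the remaining faces $F$ in order of increasing cardinality. At each step Proposition \ref{steps}(a) applies with $\rho=F$, and $n-|F|<n-d$.
\par\medskip\noindent
The boundary complex of a simplicial polytope is shellable \cite{BM}, so it gives a set-theoretic complete intersection. The theorem of \cite{BT2} is the case of polygons. We can go beyond shellings by combining the two parts of Proposition \ref{steps}. Let $F,G\subset X$ be disjoint and nonempty. Suppose that $G\notin\Delta$, and that the faces of $\Delta$ containing $F$ are exactly the sets $F\cup G'$ with $G'\subsetneq G$. A {\it bistellar flip} replaces these faces by the sets $F'\cup G$ with $F'\subsetneq F$.

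\begin{corollary}
If two complexes $\Delta$ and $\Delta'$ on the same set $X$ differ by a bistellar flip, then $\ara I_\Delta=\ara I_{\Delta'}$. In particular, every complex obtained from a pure shellable complex by flips within $X$ gives a set-theoretic complete intersection.
\end{corollary}
\demo Put $P=P_{F\cup G}$ and $k=n-|F\cup G|$. The complex $\Delta$ has a facet of cardinality $|F\cup G|-1$, so that $\ara I_\Delta\geq k+1$. We have $I_\Delta+P=P+(x_G)$. Hence $J=I_\Delta\cap P$ satisfies $\ara J\leq\ara I_\Delta$ by Proposition \ref{steps}(a). Moreover $J:x_F=P$ and $J+(x_F)=I_{\Delta'}$. So $\ara I_{\Delta'}\leq\ara I_\Delta$ by Proposition \ref{steps}(b). The opposite inequality follows by symmetry, and flips of a pure complex do not change the height.
\par\medskip\noindent
Finally, Proposition \ref{steps}(b) gives a bound for arbitrary squarefree monomial ideals. Following Wegner \cite{W}, a complex is {\it $d$-collapsible} if all its faces can be removed by steps of the following kind: choose a face $F$ with $|F|\leq d$ that lies in only one facet $G$, and delete all faces containing $F$. Let $\Delta^*=\{F\subset X\mid X\setminus F\notin\Delta\}$ be the Alexander dual of $\Delta$.

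\begin{corollary}\label{collapse}
If $\Delta^*$ is $d$-collapsible, then $\ara I_\Delta\leq d+1$.
\end{corollary}
\demo For a complex $\Gamma$ put $J_\Gamma=(x_{X\setminus H}\mid H\in\Gamma)$, so that $J_{\Delta^*}=I_\Delta$. Let $\Gamma'$ arise from $\Gamma$ by one step, and put $u=x_{X\setminus G}$. Then $J_\Gamma=J_{\Gamma'}+(u)$, and $J_{\Gamma'}:u$ is generated by the monomials $x_{G\setminus H}$ with $H\in\Gamma'$. Each of them is divisible by an element of $F$, and each $x\in F$ occurs among them, for $H=G\setminus\{x\}$. So $J_{\Gamma'}:u$ is generated by $|F|\leq d$ variables. We apply Proposition \ref{steps}(b) along the sequence of steps read backwards, starting from the zero ideal.
\par\medskip\noindent
We give two instances. Let $G$ be a graph on $X$ without isolated vertices, and let $i\gamma(G)$ be the least $k$ such that every independent set is dominated by $k$ vertices. By \cite{CKP}, Theorem 1.3, the Alexander dual of the independence complex of $G$ is $(n-i\gamma(G)-1)$-collapsible. Hence the edge ideal of $G$ has arithmetical rank at most $n-i\gamma(G)$.

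Next, let $C_1,\dots,C_n\subset{\mathbb R}^d$ be convex sets without a common point. Their nerve is $d$-collapsible by \cite{W}. Hence the ideal generated by the monomials $\prod_{i:\,a\notin C_i}x_i$, where $a\in{\mathbb R}^d$, is generated by $d+1$ elements up to radical, however large $n$ is.

The Frobenius map is essential in Lemma \ref{principal} and in the choice of the partition of unity (\ref{unity}). Our arguments therefore do not decide whether Theorem \ref{main} holds in characteristic zero.

\end{document}
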